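\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem,a4wide}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\NP}{\cN_dP}
\newcommand{\omg}{\mathbf{\Omega}}
\newcommand{\ssets}{\mathbf{sSets}}
\newcommand{\dsets}{\mathbf{dSets}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

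\begin{document}

\title{A short proof of the rectification of dendroidal left fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pratali proved that, for a $\Sigma$-free discrete operad $P$, her rectification functor is a Quillen equivalence from dendroidal sets over the nerve of $P$ to simplicial $P$-algebras. We give a short proof which uses neither a straightening theorem nor a comparison between models of $\infty$-operads. It rests on a formula for the rectification of an arbitrary dendroidal set in terms of level forests. By this formula, a horn rectifies to the boundary of a convex polytope with one facet removed, and the derived unit can be computed with one square of bisimplicial sets.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and main results}

\subsection*{Introduction}

An algebra in spaces over a discrete colored operad $P$ can be presented strictly, as a simplicial $P$-algebra, or up to coherent homotopy, as a left fibration of dendroidal sets over the nerve $\NP$. The first comparison between left fibrations and algebras is due to Heuts \cite{Heu11}, who used marked dendroidal sets and a Boardman--Vogt resolution of the operad. Boavida de Brito and Moerdijk \cite{BdBM20} found a simpler comparison for dendroidal spaces, based on a dendroidal Yoneda lemma and simplicial resolutions. For dendroidal sets it yields a zigzag of Quillen equivalences. The book \cite{HM22} gives an account of the subject.

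Pratali \cite{Pra25a} constructed a single explicit adjunction $(\rho_!^P,\rho^*_P)$ between dendroidal sets over $\NP$ and simplicial $P$-algebras, extending that of Heuts and Moerdijk for categories \cite{HM15}, and proved that it is a Quillen equivalence when $P$ is $\Sigma$-free. She obtains the Quillen adjunction by constructing lifts along each maximal chain of subtrees of a tree and checking their compatibility. She then identifies the derived functor of $\rho_!^P$ with the straightening equivalence for Lurie's $\infty$-operads of \cite{Pra25b}. This second step also calls on the comparisons of dendroidal sets with dendroidal Segal spaces \cite{CM13} and with Lurie's model \cite{HiM22}, and on the rectification theorem of \cite{PS18}.

The purpose of this note is to prove the same theorem directly.

\subsection*{Main results}

We give a new proof of the following statement.

\begin{theorem*}[Pratali; Theorem \ref{thm:main}]
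For every $\Sigma$-free discrete operad $P$, the adjunction
\[
\rho_!^P\colon \dsets/\NP\rightleftarrows\alg_P(\ssets):\rho^*_P
\]
is a Quillen equivalence between the covariant and the projective model structures. It is natural in $P$.
\end{theorem*}

The operad may have any set of colors and may have nullary operations. As in \cite{Pra25a}, the pair is shown to be a Quillen adjunction even when $P$ is not $\Sigma$-free. The obstacle to a direct proof pointed out there is that $\rho_!^PX$ is defined as a colimit of algebras. We compute this colimit one simplicial degree at a time.

\begin{proposition*}[Proposition \ref{prop:formula}]
For any $P$ and any $X$ over $\NP$, the $P$-algebra of $n$-simplices of $\rho_!^PX$ is free on $\coprod_L X_L/\Aut(L)$, where $L$ runs over the isomorphism classes of level trees of height $n$.
\end{proposition*}

Apart from the basic combinatorics of trees, we quote two results of dendroidal homotopy theory: the description of the covariant model structure, and the fact that Segal core inclusions are inner anodyne. No result of \cite{Pra25a} is assumed. In particular we do not need, and do not reprove, its monoidal refinement of the case of categories.

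\subsection*{Strategy}

The formula is used twice.

\begin{itemize}
\item Over a tree $T$, the rectification of a horn differs from that of $T$ only at the root. There, the rectification of $T$ is the order polytope \cite{Sta86} of the poset of vertices of $T$, and that of the horn is the union of all facets but one. This gives the Quillen adjunction.
\item If $P$ is $\Sigma$-free, then for each color $c$ and each $n$ the functor $X\mapsto\rho_!^PX(c)_n$ is a sum of functors $\Hom(F,X)$, where $F$ is a forest over $\NP$. Each $F$ is obtained by deleting the root of a tree whose root has color $c$. The forest and the tree have the same leaves, so they are covariantly equivalent. Replacing the forests by the trees lets us contract $\rho_!^PX(c)$ onto the fibre $X_c$ when $X$ is a left fibration. This gives the Quillen equivalence.
\end{itemize}

Several of the ideas come from earlier work. Level forests are a standard device for comparing models of $\infty$-operads \cite{HHM16,HiM22}, and Barata \cite{Bar24} uses them to define the envelope of a dendroidal set. Our formula is a variant of that construction, relative to $P$ and taken up to relabelling. Pratali describes $\rho_!^P$ by envelopes on trees and, up to homotopy, on left fibrations, and at the end of \cite{Pra25a} she asks whether Barata's envelope can be used to express it. The reduction of the theorem to the map $X_c\to\rho_!^PX(c)$ follows Heuts' proof for categories, given in \cite[Theorem 4.1]{Pra25a}. That spaces of maps from a tree to a left fibration depend only on the leaves is the point of view of \cite{BdBM20}. Our bisimplicial argument is modelled on Quillen's proof of his Theorem~A \cite{Qui73}.

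\subsection*{Outline}

Section \ref{sec:rec} fixes conventions and lists the standard facts we use. Section \ref{sec:adj} recalls the adjunction and proves the formula. Section \ref{sec:quillen} establishes the Quillen adjunction, and Section \ref{sec:equiv} the Quillen equivalence.

\section{Recollections: operads and dendroidal sets}\label{sec:rec}

\subsection{Operads and algebras}

Operads are symmetric, colored and discrete. We index the inputs of an operation by an arbitrary finite set. An operad $P$ is \emph{$\Sigma$-free} if no operation is fixed by a nontrivial color-preserving permutation of its inputs.

Let $G$ be a set whose elements are labelled by colors of $P$. An element of color $c$ of the free $P$-algebra on $G$ is a finite family $(g_j)_{j\in J}$ in $G$ together with an operation from the colors of the $g_j$ to $c$, up to bijections of $J$.

The category $\alg_P(\ssets)$ has a \emph{projective model structure}, whose weak equivalences and fibrations are defined color by color \cite{BM07}. A map $f\colon P\to Q$ therefore induces a Quillen adjunction $(f_!,f^*)$, with $f^*$ the restriction. Both $f_!$ and colimits of simplicial algebras are computed separately in each simplicial degree, and $f_!$ takes the free $P$-algebra on $G$ to the free $Q$-algebra on $G$.

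\subsection{Trees and horns}

We follow \cite{HM22}, and use the same letter for a tree $T\in\omg$, the operad freely generated by its vertices, and the dendroidal set it represents. The operations of $T$ with output $e$ are the subtrees with root $e$, and the inputs of such an operation are its leaves. The identity is the \emph{trivial subtree} $e$, whose only edge is both its root and its leaf. The largest subtree with root $e$ is denoted by $T_e^\uparrow$, and the disjoint union of the leaves of $T$ by $\ell(T)\subseteq T$. A \emph{leaf vertex} is a vertex, possibly nullary, all of whose inputs are leaves.

A tree with at least two vertices has the following elementary faces:
\begin{itemize}
\item for each inner edge $e$, the face $\partial_eT$, which is the full suboperad on the edges other than $e$;
\item for each leaf vertex $v$, the subtree $\partial_vT$ obtained by deleting $v$ and its inputs;
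\item if exactly one input $e$ of the root vertex is an inner edge, the \emph{root face} $T_e^\uparrow$.
\end{itemize}
For $x$ an inner edge or a leaf vertex, $\Lambda^xT$ is the union of the elementary faces other than $\partial_xT$. For a corolla $C$ with vertex $x$, one sets $\Lambda^xC=\ell(C)$. By a \emph{horn} we always mean one of these inner or leaf horns. The \emph{boundary} $\partial T$ of any tree is the union of its proper faces.

The boundary inclusions generate the \emph{normal monomorphisms} under pushouts, transfinite compositions and retracts. A dendroidal set $X$ is \emph{normal} if $\emptyset\to X$ is normal, or equivalently if $\Aut(T)$ acts freely on $X_T$ for all $T$. If $P$ is $\Sigma$-free then $\NP$ is normal, and hence so is every dendroidal set over it.

We identify $\ssets$ with $\dsets/\eta$, where $\eta$ is the tree without vertices. The structure map of an object $X$ of $\dsets/\NP$ is denoted by $\pi$. Its \emph{fibre} $X_c$ over a color $c$ is the simplicial set obtained by pulling back along $c\colon\eta\to\NP$.

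\subsection{Homotopy theory}

A \emph{left fibration} is a map of dendroidal sets with the right lifting property against all horn inclusions.

\begin{theorem}[\cite{Heu11}, {\cite[\S 9.5]{HM22}}]\label{thm:cov}
The category $\dsets/\NP$ has a model structure, the \emph{covariant model structure}, in which:
\begin{enumerate}
\item the cofibrations are the normal monomorphisms;
\item the fibrant objects are the left fibrations over $\NP$, and a map between fibrant objects is a fibration if and only if it is a left fibration;
\item a map between fibrant objects is a weak equivalence if and only if it induces a weak homotopy equivalence on every fibre.
\end{enumerate}
\end{theorem}

We use four general facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:JT} In a model category, a cofibration is trivial if it has the left lifting property against the fibrations between fibrant objects. Consequently, an adjunction is Quillen if the left adjoint preserves cofibrations and the right adjoint sends fibrations between fibrant objects to fibrations \cite[7.14, 7.15]{JT07}.
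\item\label{F:res} A fibrant object $X$ of a model category has a \emph{simplicial resolution} $X\to X^\bullet$, that is, a Reedy fibrant replacement of the constant simplicial object. Each $X\to X^m$ is a weak equivalence between fibrant objects, and $\Hom(-,X^\bullet)$ sends weak equivalences between cofibrant objects to weak homotopy equivalences \cite[\S\S 5.2, 5.4]{Hov99}.
\item\label{F:diag} A map of bisimplicial sets which is a weak homotopy equivalence in every row, or in every column, induces one on diagonals \cite[\S IV.1]{GJ99}.
\item\label{F:slice} For a vertex $k$ of any simplicial set $K$, the slice $K_{/k}$ has as $n$-simplices the $(n+1)$-simplices of $K$ with last vertex $k$. It is contractible, since the last degeneracy of $K$ provides an extra degeneracy \cite[\S III.5]{GJ99}. The last face defines a map $K_{/k}\to K$.
\end{enumerate}

The following lemma is well known.

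\begin{lemma}\label{lem:leaves}
For every tree $T$ over $\NP$, the inclusion $\ell(T)\to T$ is a covariant trivial cofibration.
\end{lemma}

\begin{proof}
Horn inclusions over $\NP$ are trivial cofibrations, by Theorem \ref{thm:cov} and \ref{F:JT}. Starting from $\ell(T)$, attach the corollas of $T$ one at a time, each after all those above it. Each step is a pushout of a horn inclusion $\ell(C)\to C$. The result is the Segal core of $T$. Its inclusion into $T$ is inner anodyne, that is, it lies in the saturated class generated by the inner horn inclusions \cite[Proposition 2.4]{CM13}.
\end{proof}

\section{Description of the adjunction}\label{sec:adj}

In this section and the next, $P$ is an arbitrary operad.

\subsection{The rectification functor}

We recall the definition from \cite[\S 2.1]{Pra25a}. For an edge $e$ of a tree $T$, let $\cA^T(e)$ be the nerve of the poset of subtrees with root $e$ under reverse inclusion. Its $n$-simplices are the chains
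\[
S_0\supseteq S_1\supseteq\dots\supseteq S_n.
\]
Grafting makes $\cA^T$ a simplicial $T$-algebra. A map of trees $f\colon S\to T$ acts on subtrees, as these are the operations, and so induces a map $\cA^S\to f^*\cA^T$.

\begin{deff}
The \emph{rectification functor} $\rho_!=\rho_!^P\colon\dsets/\NP\to\alg_P(\ssets)$ is the colimit-preserving extension of the functor $(\alpha\colon T\to\NP)\mapsto\alpha_!\cA^T$. Its right adjoint is $\rho^*=\rho^*_P$.
\end{deff}

\subsection{A formula by level forests}

A \emph{level forest of height $n$} is a diagram of finite, possibly empty, sets
\[
I=(I_0\to I_1\to\dots\to I_n).
\]
It determines a forest with set of edges $\coprod_jI_j$, in which each $a\in I_j$ with $j\geq1$ is the output of a vertex whose inputs are the preimages of $a$ in $I_{j-1}$. The set of leaves is $I_0$ and the set of roots is $I_n$. We write $\Omega[I]$ for the coproduct in $\dsets$ of the trees of this forest, and call $I$ a \emph{level tree} if $I_n$ has one element.

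For $i\leq j$ and $a\in I_j$, the preimages of $a$ in $I_i$ are the leaves of a subtree with root $a$. Hence each $\theta\colon[m]\to[n]$ induces, functorially, a map $\Omega[\theta^*I]\to\Omega[I]$, given on edges by the identities of the sets $(\theta^*I)_j=I_{\theta(j)}$.

\begin{construction}
Let $X$ be a dendroidal set over $\NP$ and $c$ a color. Let $R^PX(c)_n$ be the set of isomorphism classes $[I,u,p]$ of triples consisting of a level forest $I$ of height $n$, a map $u\colon\Omega[I]\to X$, and an operation
\[
p\in P\big((\pi u(a))_{a\in I_n};c\big).
\]
Let $p_j$ be the composite of $p$ with the operations that $\pi u$ assigns to the vertices between levels $j$ and $n$. Its inputs are indexed by $I_j$. A map $\theta\colon[m]\to[n]$ and an operation $q$ of $P$ act by
\[
\theta^*[I,u,p]=\big[\theta^*I,\ u|_{\Omega[\theta^*I]},\ p_{\theta(m)}\big],
\qquad
q_*\big([I^k,u^k,p^k]\big)_k=\Big[\coprod_kI^k,\ (u^k)_k,\ q\circ(p^k)_k\Big].
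\]
By the operad axioms for $P$, this makes $R^PX$ a simplicial $P$-algebra, functorially in $X$.
\end{construction}

Let $G_n(X)=\coprod_LX_L/\Aut(L)$, where $L$ runs over the isomorphism classes of level trees of height $n$ and $X_L=\Hom(\Omega[L],X)$. We label each element by the color of its root.

\begin{prop}\label{prop:formula}
The $P$-algebra $(R^PX)_n$ is free on $G_n(X)$. There are natural isomorphisms $f_!R^P\cong R^Qf_!$, for every map of operads $f\colon P\to Q$, and $\rho_!^P\cong R^P$.
\end{prop}

\begin{proof}
A level forest $I$ is a family of level trees indexed by $I_n$, and an isomorphism of level forests is a bijection of the roots together with isomorphisms of the corresponding level trees. So a class $[I,u,p]$ is a finite family in $G_n(X)$ together with an operation, up to reindexing. This proves the first claim.

Since $G_n$ and the free algebra functor preserve colimits, so does $R^P$. Moreover, the map $f_!R^PX\to R^Qf_!X$ adjoint to $[I,u,p]\mapsto[I,u,f(p)]$ is in each degree the identity on free generators, hence an isomorphism.

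In particular $R^P(T,\alpha)\cong\alpha_!R^T(T)$ for $\alpha\colon T\to\NP$. It remains to identify $R^T(T)$ with $\cA^T$, naturally in $T$. For $[I,u,p]\in R^T(T)(e)_n$, the operations $p_j$ form a chain $p_0\supseteq\dots\supseteq p_n$ of subtrees with root $e$, and $u$ maps $I_j$ bijectively onto the leaves of $p_j$. Conversely, a chain $S_0\supseteq\dots\supseteq S_n$ arises from exactly one class: $I_j$ is the set of leaves of $S_j$, the map $I_{j-1}\to I_j$ sends a leaf of $S_{j-1}$ to the unique leaf of $S_j$ on its path to $e$, the map $u$ sends each edge to itself, and $p=S_n$. This bijection respects simplicial operators and turns the action of $T$ into grafting. It is natural because a map of trees $f$ sends $[I,u,p]$ to $[I,fu,f(p)]$, whose chain is $f(p_0)\supseteq\dots\supseteq f(p_n)$.
\end{proof}

From now on we identify $\rho_!^P$ with $R^P$.

\subsection{The fibres of the right adjoint}

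The linear tree $[n]$ is a level tree of height $n$, so there is a natural injection
\[
\iota_X\colon X_c\longrightarrow\rho_!X(c),\qquad u\longmapsto[[n],u,\id_c].
\]

\begin{lemma}\label{lem:fibre}
For $F\in\alg_P(\ssets)$ there is a natural isomorphism $(\rho^*F)_c\cong F(c)$. Under it, the transpose $X\to\rho^*F$ of a map $\varphi\colon\rho_!X\to F$ is given on fibres by $\varphi_c\circ\iota_X$.
\end{lemma}

\begin{proof}
Regard a simplicial set $K$ as lying over $\NP$ through $K\to\eta\xrightarrow{c}\NP$. Only linear trees map to $\eta$, so $G_n(K)=K_n$. Thus $\iota_K$ exhibits $\rho_!K$ as the free algebra on $K$ placed in color $c$, and
\[
\Hom(K,(\rho^*F)_c)\cong\Hom_{\NP}(K,\rho^*F)\cong\Hom(\rho_!K,F)\cong\Hom(K,F(c)).
\]
The first claim follows by the Yoneda lemma. For the second, take $K=X_c$ and use the naturality of $\iota$ with respect to $X_c\to X$.
\end{proof}

\section{The Quillen adjunction}\label{sec:quillen}

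By base change, it will be enough to work over a tree $T$. Let $r$ be its root edge. For $B\subseteq T$, Proposition \ref{prop:formula} identifies $\rho_!^TB$ with the subalgebra of $\cA^T$ consisting of the chains $S_0\supseteq\dots\supseteq S_n$ whose map $u\colon\Omega[I]\to T$ lands in $B$. Recall that the edges in the image of $u$ are the leaves of the $S_j$.

\subsection{Reduction to the root}

\begin{lemma}\label{lem:root}
Let $B\subseteq T$ be the boundary or a horn.
\begin{enumerate}
\item Every map of trees $S\to T$ whose image does not contain the edge $r$ factors through $B$.
\item The inclusion $\rho_!^TB\to\cA^T$ is a projective cofibration, and is the identity at every edge $e\neq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for the boundary and for the horn of a corolla. In the remaining case $T$ has at least two vertices, and the map factors through $T_e^\uparrow$ for an input $e$ of the root vertex. If no other input of that vertex is inner, then $T_e^\uparrow$ is the root face, which lies in $B$. If another input $e'$ is inner, choose a leaf vertex $v'$ above $e'$. Then $T_e^\uparrow$ lies in both $\partial_{e'}T$ and $\partial_{v'}T$, and $B$ contains at least one of these.

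(2) By (1), we have $\rho_!^TB(e)=\cA^T(e)$ for $e\neq r$. In a lifting problem against a trivial fibration of $T$-algebras, the lift is therefore prescribed away from $r$. At $r$, choose any lift of simplicial sets. A non-identity operation of $T$ does not have $r$ as an input, so its arguments, and hence its values, lie in the subalgebra $\rho_!^TB$. There the lift agrees with the given map of algebras. The lift is thus a map of algebras.
\end{proof}

\subsection{Horns and the order polytope}

The \emph{order polytope} $O(V)$ of a finite poset $V$ is the convex polytope of order-preserving maps $t\colon V\to[0,1]$. It has one facet $t(v)=0$ for each minimal element $v$, one facet $t(w)=1$ for each maximal element $w$, and one facet $t(v)=t(w)$ for each covering relation $v<w$. It is triangulated by the nerve of the poset of upward closed subsets of $V$, each subset being placed at its indicator function \cite[\S\S 1, 5]{Sta86}.

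\begin{lemma}\label{lem:horn}
For every horn $\Lambda^xT$, the simplicial sets $\rho_!^T(\Lambda^xT)(r)$ and $\cA^T(r)$ are weakly contractible.
\end{lemma}

\begin{proof}
Let $V$ be the set of vertices of $T$, with $v\leq w$ when $w$ lies on the path from $v$ to the root. The subtrees with root $r$ correspond to the upward closed subsets of $V$, the trivial subtree to the empty set. Hence $|\cA^T(r)|\cong O(V)$. The facets are the realizations of the following subcomplexes $\Phi_y$:
\begin{itemize}
\item for $y$ a leaf vertex, the chains in which no $S_j$ contains $y$ (the facet $t(y)=0$);
\item for $y$ an inner edge from $v$ to $w$, the chains in which no $S_j$ has $y$ as a leaf (the facet $t(v)=t(w)$);
\item for $y=r$, the chains in which no $S_j$ has $r$ as a leaf (the facet $t(w)=1$, with $w$ the root vertex).
\end{itemize}
We claim that
\[
\rho_!^T(\Lambda^xT)(r)=\bigcup_{y\neq x}\Phi_y.
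\]
A chain in $\Phi_r$ belongs to both sides, by Lemma \ref{lem:root}(1). For any other chain $S_n$ is trivial, so $\Omega[I]$ is a single tree and $u$ sends its root to $r$. If $T$ is a corolla, such a chain belongs to neither side. Otherwise, $u$ lands in the horn if and only if it factors through an elementary face other than $\partial_xT$. It cannot factor through the root face. It factors through an inner face $\partial_yT$ exactly when the edge $y$ is not in its image, and through a leaf face $\partial_yT$ exactly when the vertex $y$ is not in $S_0$. In both cases this says that the chain lies in $\Phi_y$, which proves the claim.

Finally, the union of all facets but one of a convex polytope of positive dimension is contractible. Indeed, projection from a point just beyond the omitted facet maps this union homeomorphically onto that facet \cite[\S 5.2]{Zie95}.
\end{proof}

\begin{theorem}\label{thm:quillen}
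For every operad $P$, the pair $(\rho_!^P,\rho^*_P)$ is a Quillen adjunction between the covariant and the projective model structures.
\end{theorem}

\begin{proof}
Let $\alpha\colon T\to\NP$ and $B\subseteq T$. By Proposition \ref{prop:formula}, the map $\rho_!^PB\to\rho_!^PT$ is the image of $\rho_!^TB\to\cA^T$ under the left Quillen functor $\alpha_!$. By Lemmas \ref{lem:root} and \ref{lem:horn}, it is a cofibration if $B$ is the boundary, and a trivial cofibration if $B$ is a horn. Hence $\rho_!$ preserves cofibrations, and $\rho^*$ sends fibrations to left fibrations. By Theorem \ref{thm:cov}(2), $\rho^*$ preserves fibrant objects and fibrations between them, so \ref{F:JT} applies.
\end{proof}

\section{The Quillen equivalence}\label{sec:equiv}

Now let $P$ be $\Sigma$-free, so that every object of $\dsets/\NP$ is cofibrant.

\subsection{From forests to trees}

Fix a color $c$. For $Y$ over $\NP$, let $Y_{c,0}$ be the set of vertices of $Y_c$, regarded as a discrete simplicial set, and put
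\[
E(Y)=\rho_!Y(c),\qquad D(Y)=\coprod_{y\in Y_{c,0}}E(Y)_{/\iota(y)}.
\]
There is a commutative square, natural in $Y$,
\begin{equation}\label{eq:square}
\begin{tikzcd}
Y_{c,0}\arrow[r,"s"]\arrow[d,"i"'] & D(Y)\arrow[d,"d"]\\
Y_c\arrow[r,"\iota"'] & E(Y).
\end{tikzcd}
\end{equation}
Here $i$ is the inclusion, $s(y)$ is the degenerate edge at $\iota(y)$, and $d$ takes the last face. By \ref{F:slice}, the map $s$ is a weak homotopy equivalence for every $Y$.

\begin{lemma}\label{lem:corep}
For each $n\geq0$ there is a family of covariant weak equivalences $F_\lambda\to T_\lambda$ over $\NP$ such that $d\colon D(Y)_n\to E(Y)_n$ is isomorphic, naturally in $Y$, to the restriction map
\[
\coprod_\lambda\Hom_{\NP}(T_\lambda,Y)\longrightarrow\coprod_\lambda\Hom_{\NP}(F_\lambda,Y).
\]
\end{lemma}

\begin{proof}
For a level forest $I$ of height $n$, let $I^+$ be the level tree $I_0\to\dots\to I_n\to\ast$. Consider the pairs $(I,\alpha)$, where $\alpha\colon\Omega[I^+]\to\NP$ sends the root to $c$. Let $\lambda=(I,\alpha)$ run over representatives of their isomorphism classes, and let $F_\lambda\to T_\lambda$ be the inclusion $\Omega[I]\to\Omega[I^+]$. Its source and target have the same set of leaves $I_0$. It is therefore a weak equivalence, by Lemma \ref{lem:leaves} applied to each component and the two-out-of-three property.

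An element of $D(Y)_n$ is an $(n+1)$-simplex of $E(Y)$ of the form $[I^+,u,\id_c]$. In other words, it is an isomorphism class of pairs $(I,\alpha)$ equipped with a lift of $\alpha$ to $Y$. On the other hand, giving $\alpha$ amounts to giving its restriction to $\Omega[I]$ and the operation $p$ at the root vertex. So an element $[I,u,p]$ of $E(Y)_n$ is an isomorphism class of pairs $(I,\alpha)$ equipped with a lift of $\alpha|_{\Omega[I]}$ to $Y$. The map $d$ restricts the lift.

Since $\NP$ is normal, the pairs $(I,\alpha)$ have no nontrivial automorphisms. Each is thus isomorphic to exactly one $\lambda$ in exactly one way, which gives the two sums.
\end{proof}

\begin{prop}\label{prop:unit}
If $X\to\NP$ is a left fibration, then $\iota_X\colon X_c\to\rho_!X(c)$ is a weak homotopy equivalence.
\end{prop}

\begin{proof}
Choose a simplicial resolution $X\to X^\bullet$ in the covariant model structure. Evaluating \eqref{eq:square} at $X^\bullet$ and taking diagonals gives the upper square of the commutative diagram
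\[
\begin{tikzcd}
X^\bullet_{c,0}\arrow[r,"s"]\arrow[d,"i"'] & \diag D(X^\bullet)\arrow[d,"d"]\\
\diag X^\bullet_c\arrow[r] & \diag E(X^\bullet)\\
X_c\arrow[u,"a"]\arrow[r,"\iota_X"'] & E(X).\arrow[u,"b"']
\end{tikzcd}
\]
Each of $s,d,i,a,b$ is a weak homotopy equivalence by \ref{F:diag}, for the following reasons.
\begin{itemize}
\item[($s$)] Each $X^m_{c,0}\to D(X^m)$ is a weak homotopy equivalence, as noted above.
\item[($d$)] Each $D(X^\bullet)_n\to E(X^\bullet)_n$ is one, by Lemma \ref{lem:corep} and \ref{F:res}.
\item[($i$)] Each $X^\bullet_{c,0}\to(X^\bullet_c)_n$ is one by \ref{F:res}. Indeed, it is obtained by applying $\Hom_{\NP}(-,X^\bullet)$ to the map $[n]\to\eta$ over $c$, which is a retraction of the weak equivalence $\eta=\ell([n])\to[n]$.
\item[($a$)] Each $X_c\to X^m_c$ is one, by Theorem \ref{thm:cov}(3).
\item[($b$)] Each $E(X)\to E(X^m)$ is one, because $\rho_!$ is left Quillen and $X\to X^m$ is a weak equivalence between cofibrant objects.
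\end{itemize}
By two-out-of-three, the middle horizontal map is a weak homotopy equivalence, and hence so is $\iota_X$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $\Sigma$-free discrete operad $P$, the adjunction
\[
\rho_!^P\colon \dsets/\NP\rightleftarrows\alg_P(\ssets):\rho^*_P
\]
is a Quillen equivalence between the covariant and the projective model structures, and so induces an adjoint equivalence of the underlying $\infty$-categories. It is natural in $P$, in the sense that $f_!\rho_!^P\cong\rho_!^Qf_!$ for every map of operads $f\colon P\to Q$.
\end{theorem}

\begin{proof}
The adjunction is Quillen by Theorem \ref{thm:quillen}, and natural by Proposition \ref{prop:formula}.

Let $X$ be a left fibration over $\NP$, and let $\varphi\colon\rho_!X\to F$ be a fibrant replacement. By Lemma \ref{lem:fibre}, the derived unit $X\to\rho^*F$ is given on the fibre over $c$ by $\varphi_c\circ\iota_X$. It is therefore a weak equivalence, by Proposition \ref{prop:unit} and Theorem \ref{thm:cov}(3). Every object is weakly equivalent to a left fibration, so the unit of the derived adjunction $(\mathbb L\rho_!,\mathbb R\rho^*)$ is invertible.

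By Lemma \ref{lem:fibre} and Theorem \ref{thm:cov}(3) again, $\rho^*$ reflects weak equivalences between fibrant objects, so $\mathbb R\rho^*$ reflects isomorphisms. By a triangle identity, the counit is invertible too. Thus $(\rho_!,\rho^*)$ is a Quillen equivalence. The statement about $\infty$-categories holds for any Quillen equivalence \cite{MG16}.
\end{proof}

\end{document}
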